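# Hot electron relaxation: Exact solution and scaling laws for fermions at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional model of Schönhammer and Wöhler, in which electrons with a linear dispersion couple to optical phonons, is solved for a finite density of fermions in the thermodynamic limit. The momentum distribution is expressed through a Fredholm determinant, and its asymptotic behaviour is derived with controlled errors. For a weak constant coupling $\alpha$ the relaxation takes a time of order $\alpha^{-2/3}$. An explicit ladder of phonon replicas with Bessel weights gives the integrated distribution up to an error $O(\alpha^{1/3}\ln\alpha^{-1})$, uniformly for all times, and the exponent $1/3$ is optimal. At any coupling the distribution finally becomes a Gaussian of width proportional to $t^{3/2}$, with a prefactor that retains the Pauli blocking of the initial state. The Boltzmann equation can hold at all kinetic times only for densities much smaller than $\alpha$. For degenerate electrons with a density of order $\alpha$ the exact kinetic limit is obtained in closed form.

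## I. INTRODUCTION

Quantum kinetic equations for hot electrons coupled to optical phonons [1] rest on truncations whose errors are hard to estimate. Solvable models therefore serve as benchmarks. Meden, Fricke, Wöhler and Schönhammer solved two such models for one excited electron with a linear dispersion, with [2] and without [3] a Fermi sea. The long-time limit of the first was studied by Kennes and Meden [4], who found that the electron distribution becomes stationary.

Schönhammer and Wöhler [5] extended the model without a Fermi sea to $N$ excited electrons. They reached the thermodynamic limit for distinguishable particles. For fermions their central formula contains a sum over $(N-1)!$ permutations, which they evaluated for a few electrons and in low orders of the coupling. This left open the fermionic solution at finite density, its behaviour at long times, and its relation to the Boltzmann equation. We settle these three questions.

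Several of our tools are known. Fredholm determinants for free-fermion averages are familiar from impenetrable bosons [6], counting statistics [7] and nonequilibrium chiral fermions [8,9]. Gaussian limits for sums over determinantal point processes are treated in Ref. [10], and our upper bound on the determinant adapts Anderson's orthogonality argument [11]. A later paper by Schönhammer [12], cited from memory, was not available to us, and we claim no priority for the determinant form as such. Ref. [5] already found, in second order for distinguishable particles, a $t^3$ term in the decay of the initial state and an effective time-dependent phonon occupation. To our knowledge the limit laws derived below are new.

In Sec. II we sum the permutations and take the thermodynamic limit. Section III treats a fixed density, first for weak coupling and then for long times. Section IV treats the kinetic time scale, with a density that may decrease with the coupling. Technical estimates are proved in three appendices.

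## II. THE MODEL AND ITS SOLUTION

We set $\hbar$ and the electron velocity equal to one. On a ring of length $L$ the Hamiltonian is

$$
H=\sum_{i=1}^N\hat p_i+\sum_q\omega_qb_q^\dagger b_q+\Big(\frac{2\pi}{L}\Big)^{1/2}\sum_qg(q)\big(\rho_q^\dagger b_q+b_q^\dagger\rho_q\big),\qquad \rho_q=\sum_ie^{-iq\hat x_i}. \tag{1}
$$

Initially the electrons form a Slater determinant $\Psi$ of plane waves $k_1,\dots,k_N$ with density $\rho=N/L$. The phonons are thermal, with occupations $N_q$. We admit two types of coupling, which include both choices of Ref. [5]:

(a) $g$ vanishes outside a bounded interval, on which $g$ and $\omega_q$ are piecewise continuous and $\inf\omega_q>0$.

(b) $g$ is constant and $\omega_q\equiv1$, with a symmetric momentum cutoff that is removed in Eqs. (6) and (8) below. We then write $\alpha=2\pi g^2$ and $N_q=N_0$.

We calculate the characteristic function

$$
\chi(x,t)=\frac1N\sum_k\langle n_k\rangle(t)\,e^{-ikx}=\langle e^{-i\hat p_1x}\rangle(t). \tag{2}
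$$

In the interaction representation the electrons enter the coupling only through $\hat x_i+t$. For given positions the phonons are therefore driven oscillators. Tracing them out gives the influence function of Ref. [5], Eqs. (15)–(17):

$$
\ln F(\mathbf x,\mathbf x')=\frac{2\pi}L\sum_q\Big\{2\,\mathrm{Re}\,\gamma_q\big[\rho_q^*(\mathbf x)\rho_q(\mathbf x')-N_q|\rho_q(\mathbf x)-\rho_q(\mathbf x')|^2\big]-\gamma_q^*|\rho_q(\mathbf x)|^2-\gamma_q|\rho_q(\mathbf x')|^2\Big\}, \tag{3}
$$

$$
\gamma_q=g^2(q)\int_0^t(t-t')\,e^{-i(\omega_q-q)t'}dt'. \tag{4}
$$

By translational invariance, Eq. (2) requires only $\mathbf x=(x,\mathbf y)$ and $\mathbf x'=(0,\mathbf y)$, where $\mathbf y$ collects the other $N-1$ positions. The terms containing two of the $y_j$ cancel, and

$$
\chi(x,t)=F_1(x,t)\,C(x,t)/\rho, \tag{5}
$$

$$
\ln F_1=\frac{2\pi}L\sum_q2\,\mathrm{Re}\,\gamma_q\big[(1+N_q)(e^{iqx}-1)+N_q(e^{-iqx}-1)\big], \tag{6}
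$$

$$
C=N\int d\mathbf y\,\Psi^*(x,\mathbf y)\Psi(0,\mathbf y)\prod_je^{i\varphi(y_j)}, \tag{7}
$$

$$
\varphi(y)=w(y)-w(y-x),\qquad w(y)=-\frac{4\pi}L\,\mathrm{Im}\sum_q\gamma_qe^{-iqy}. \tag{8}
$$

Here $F_1$ is the characteristic function for a single polaron. Eq. (20) of Ref. [5] has $\gamma_q$ and $\gamma_q^*$ interchanged. This amounts to $y_j\to x-y_j$ and does not change $C$.

For coupling (b) and $L>t+|x|$, Poisson summation gives expressions independent of $L$:

$$
\begin{aligned}
w(y)&=2\alpha(t-y)\sin y\quad(0\le y\le t),\qquad w=0\ \text{ otherwise},\\
\ln F_1&=-\Gamma t+\alpha(t-|x|)_+\big[(1+N_0)e^{ix}+N_0e^{-ix}\big],
\end{aligned} \tag{9}
$$

where $\Gamma=\alpha(1+2N_0)$ and $(a)_+=\max(a,0)$.

We expand both Slater determinants in Eq. (7) with respect to the first particle. The $\mathbf y$ integration then produces the cofactors of the matrix $U_{ij}=L^{-1}\int dy\,e^{-i(k_i-k_j)y+i\varphi(y)}$, so that

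$$
C=\frac1L\sum_{i,j}e^{-ik_ix}\,\mathrm{cof}_{ij}U=-\frac1L\det\begin{pmatrix}0&(1,\dots,1)\\ (e^{-ik_ix})_i&U\end{pmatrix}. \tag{10}
$$

Given $U$, the sum over permutations thus costs $O(N^3)$ operations.

For the thermodynamic limit we put $u=e^{i\varphi}-1$ and expand the product in Eq. (7). Wick's theorem gives

$$
C=\sum_{n\ge0}\frac1{n!}\int\prod_{a=1}^ndy_a\,u(y_a)\;\det\big[K(y_a,y_b')\big]_{a,b=0}^n. \tag{11}
$$

Here $y_0=0$, $y_0'=x$, $y_a'=y_a$ for $a\ge1$, and $K(y,y')=L^{-1}\sum_je^{ik_j(y-y')}$.

Let $L\to\infty$ along any sequence of initial states for which $L^{-1}\sum_j\delta(k-k_j)$ converges weakly to $n_0(k)/2\pi$, with $N/L\to\rho=\int n_0\,dk/2\pi\in(0,\infty)$. Any integrable profile $0\le n_0\le1$ can be obtained in this way. The kernel converges pointwise to

$$
K(y,y')=\langle e_y|e_{y'}\rangle,\qquad e_y(k)=\sqrt{n_0(k)/2\pi}\;e^{-iky}.
$$

The determinant in Eq. (11) is a Gram determinant of vectors of norm $\sqrt\rho$, so the $n$th term is bounded by $\rho(\rho\|u\|_1)^n/n!$. For coupling (b) the function $u$ is independent of $L$ and has compact support. The series therefore converges to the same series with the limiting kernel.

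This limit is a Fredholm expansion [13] for the trace-class operator

$$
B=\int dy\,u(y)|e_y\rangle\langle e_y|=\sqrt K\,u\sqrt K,\qquad B(k,k')=\frac{\sqrt{n_0(k)n_0(k')}}{2\pi}\,\hat u(k-k'), \tag{12}
$$

where $K=n_0(\hat p)$ and $\hat u(q)=\int u\,e^{-iqy}dy$. The limit of $\chi$ is continuous in $x$. By Lévy's theorem the momentum distributions converge weakly, and we obtain

$$
\boxed{\begin{aligned}
n(k,t)&=\int dx\,e^{ikx}F_1(x,t)\,C(x,t),\\
C&=\det\big(1+B+|e_x\rangle\langle e_0|\big)-\det(1+B)=\det(1+B)\,\langle e_0|(1+B)^{-1}|e_x\rangle .
\end{aligned}} \tag{13}
$$

This is the exact solution at finite density. The Fourier transform is meant in the sense of distributions, and the last form applies when $1+B$ is invertible. Appendix A extends the result to coupling (a). From now on we use coupling (b).

Three estimates underlie what follows. For the first, note that $C/\rho$ is the characteristic function of the momentum of particle 1 in the normalized state

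$$
\tilde\Psi=\Psi\prod_{j\geq2}e^{iw(x_j-x_1)}.
$$

The states $\tilde\Psi$ and $\Psi$ differ only where another electron lies in $[x_1,x_1+t]$. The pair density is at most $\rho^2$, so this event has probability at most $\rho t$, and $\|\tilde\Psi-\Psi\|\le2\sqrt{\rho t}$. The two momentum distributions then differ by at most $4\sqrt{\rho t}$ in total variation norm. Neither convolution nor a weak limit increases this distance. Hence

$$
\int\frac{dk}{2\pi\rho}\,|n(k,t)-n_{\rm pol}(k,t)|\le4\sqrt{\rho t}. \tag{14}
$$

Here $n_{\rm pol}$ describes independent polarons. Its characteristic function is $\chi_0F_1$, with $\chi_0(x)=K(0,x)/\rho$.

The other two estimates involve the initial structure factor $S$ and the associated quadratic form:

$$
S(q)=\int\frac{dk}{2\pi}\,n_0(k)[1-n_0(k+q)],\qquad Q(u)=\rho\|u\|_2^2-\mathrm{Tr}(u^*KuK)=\int\frac{dq}{2\pi}S(q)|\hat u(q)|^2. \tag{15}
$$

Suppose $\|\varphi\|_\infty\le\delta\le1/2$. Then $\|B\|\le\delta$, and the Hilbert–Schmidt norm obeys $\|B\|_2^2\le\rho\|\varphi\|_2^2$. The terms of third and higher order in $\mathrm{Tr}\ln(1+B)$ therefore sum to $O(\delta\rho\|\varphi\|_2^2)$. Since $\int\varphi=0$, we have with the same error

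$$
\mathrm{Tr}B=-\tfrac12\rho\|\varphi\|_2^2,\qquad \mathrm{Tr}B^2=-\mathrm{Tr}(\varphi K\varphi K).
$$

Using also $\|(1+B)^{-1}-1\|\le2\delta$, we find, with absolute constants,

$$
C/\rho=\big[\chi_0+O(\delta)\big]\exp\big[-\tfrac12Q(\varphi)+O(\delta\rho\|\varphi\|_2^2)\big]. \tag{16}
$$

For an arbitrary phase, $M=1+B=(1-K)+\sqrt Ke^{i\varphi}\sqrt K$ is a compression of the unitary operator $1\oplus e^{i\varphi}$, so $\|M\|\le1$. The eigenvalues $\tau_j$ of $1-M^\dagger M$ thus lie in $[0,1]$. Because $u+u^*=-|u|^2$, they sum to $Q(u)$. The norm of $(\det M)M^{-1}$ is the product of the factors $(1-\tau_j)^{1/2}$ with the smallest one omitted. This yields

$$
|C|\le\rho\,\exp\big[\tfrac12-\tfrac12Q(u)\big]. \tag{17}
$$

If $M$ is singular, one replaces $B$ by $\lambda B$ and lets $\lambda\uparrow1$.

## III. RESULTS FOR FIXED DENSITY

In this section $n_0$ is a fixed function of bounded variation, supported in an interval of length $W$. Sharp Fermi edges are allowed. The constants in $O(\cdot)$ and $\lesssim$ depend only on $n_0$ and $N_0$. The resonant phonon momentum is $q=1$, and $S(1)>0$ by Eq. (C1). We define

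$$
\begin{aligned}
\Lambda&=\tfrac23\alpha^2S(1)\,t^3, & z&=\Lambda(1-\cos x),\\
\delta&=4\alpha(1+t)\min(1,|x|), & \eta&=\alpha^2(1+t)^2\ln(2+t)\min(x^2,|x|).
\end{aligned} \tag{18}
$$

Equation (9) gives $\|\varphi\|_\infty\le\delta$, $|F_1|\le1$ and $F_1=1+O(\delta)$. In Appendix B we show that $Q(\varphi)/2=z+O(\eta)$ and $\|\varphi\|_2^2\lesssim z+\eta$. Whenever $\delta\le1/2$, Eq. (16) therefore becomes

$$
\chi=F_1\big[\chi_0+O(\delta)\big]\exp\big[-z+O(\eta+\delta z)\big]. \tag{19}
$$

We first consider weak coupling. The leading part $\chi_0e^{-z}$ of Eq. (19) is the characteristic function of

$$
n_{\rm lad}(k,t)=\sum_{m=-\infty}^\infty e^{-\Lambda}I_m(\Lambda)\,n_0(k-m), \tag{20}
$$

where $I_m$ is a modified Bessel function. We measure the error of this ladder by

$$
d(t)=\sup_k\Big|\int_{-\infty}^k\frac{dk'}{2\pi\rho}\,\big[n(k',t)-n_{\rm lad}(k',t)\big]\Big| .
$$

The condition $\delta\le1/2$ fails at late times for fixed $x$. However, the distribution is then broad, and only small $x$ is needed. Appendix B exploits this to prove that there are constants $c_1,c_2>0$ such that, for all sufficiently small $\alpha$,

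$$
\boxed{\;c_1\,\alpha^{1/3}\le\sup_{0\le t<\infty}d(t)\le c_2\,\alpha^{1/3}\ln(1/\alpha).\;} \tag{21}
$$

The ladder thus describes the entire weak-coupling evolution. The relaxation time is $[\alpha^2S(1)]^{-1/3}$, much shorter than the golden rule time $1/\alpha$. Gain and loss satellites have equal weights to leading order, even if the phonons start at zero temperature.

The mechanism can be read off from the equation that the ladder solves:

$$
\partial_tn_{\rm lad}(k)=\alpha\cdot\alpha S(1)t^2\,\big[n_{\rm lad}(k+1)+n_{\rm lad}(k-1)-2n_{\rm lad}(k)\big]. \tag{22}
$$

By Eqs. (7), (8) and (40) of Ref. [5], $\alpha S(1)t^2$ is the number of phonons emitted into the resonant mode. Stimulated processes in this mode dominate the relaxation.

If $K(0,\cdot)$ is integrable, as for a smooth profile, the occupation numbers themselves converge. Let $\alpha\to0$ with $\alpha^{2/3}t$ fixed. The Neumann series in Eq. (13) and $|\det M|\le1$ give

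$$
|C|\le\sum_{n\ge0}(4\alpha t)^n\,|K(0,\cdot)|^{*(n+1)},
$$

where the star denotes a convolution power. For small $\alpha$ this is bounded by a fixed integrable function. Equation (19) and dominated convergence then give $\sup_k|n-n_{\rm lad}|\to0$.

We now turn to long times at an arbitrary fixed coupling. Appendix C derives from Eq. (17) that, for $t\ge20$ and $|x|\le t$,

$$
|C|\le\rho\,\exp\Big\{\tfrac12-c\,\rho t\,\min\big[1,\ \alpha^2\big(x^2+t^2\sin^2(x/2)\big)\big]\Big\}, \tag{23}
$$

where $c>0$ depends only on $W$.

For $|x|\ge t$ one has $F_1=e^{-\Gamma t}$. We therefore split $\chi=e^{-\Gamma t}C/\rho+\tilde\chi$. The first term belongs to a positive measure of mass $e^{-\Gamma t}$. The second vanishes for $|x|\ge t$ and obeys $|\tilde\chi|\le2|C|/\rho$.

Put $x=\xi/\sqrt\Lambda$ and let $t\to\infty$. At fixed $\xi$ we have $\delta\to0$, $\eta\to0$ and $z\to\xi^2/2$, so Eq. (19) gives $\tilde\chi\to e^{-\xi^2/2}$. On the support $|\xi|\le t\sqrt\Lambda$, Eq. (23) bounds $|\tilde\chi|$ by a constant times $e^{-c'\xi^2}+e^{-c't}$, with $c'>0$ depending on $\alpha$ and $n_0$. The convergence therefore holds in $L^1(d\xi)$.

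It follows that the rescaled momentum density belonging to $\tilde\chi$ converges uniformly to a unit Gaussian. Its $L^1$ norm is at most $1+e^{-\Gamma t}$, so by Scheffé's lemma it also converges in $L^1$. Thus, for every $\alpha>0$ and every phonon temperature,

$$
\boxed{\;\lim_{t\to\infty}\int dk\,\Big|\frac{n(k,t)}{2\pi\rho}-\frac{e^{-k^2/2\Lambda}}{\sqrt{2\pi\Lambda}}\Big|=0,\qquad\Lambda=\tfrac23\alpha^2S(1)t^3.\;} \tag{24}
$$

The individual replicas are eventually washed out, which is why Eq. (21) concerns the integrated distribution. In contrast to the model with a Fermi sea [4], there is no stationary state.

Although the gas becomes nondegenerate, its width remembers the initial Pauli blocking. A filled block narrower than the phonon momentum has $S(1)=\rho$. Two equal filled blocks one phonon momentum apart have $S(1)=\rho/2$. These are the finite-density versions of the states in Figs. 4 and 6 of Ref. [5]. At equal density their asymptotic widths differ by a factor $\sqrt2$.

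## IV. RESULTS FOR THE KINETIC TIME SCALE

We now let $\alpha\to0$ with $s=\alpha t$ fixed. The profile $n_0$ may depend on $\alpha$, but its support stays in $[-W/2,W/2]$. The Boltzmann equation for a thermal phonon bath is

$$
\begin{aligned}
\partial_sn(k)={}&(1+N_0)\big\{n(k+1)[1-n(k)]-n(k)[1-n(k-1)]\big\}\\
&+N_0\big\{n(k-1)[1-n(k)]-n(k)[1-n(k+1)]\big\}.
\end{aligned} \tag{25}
$$

If $\rho/\alpha\to0$, Eq. (14) reduces the problem to independent polarons. By Eq. (9),

$$
\ln F_1\to s\big[(1+N_0)(e^{ix}-1)+N_0(e^{-ix}-1)\big].
$$

This is the evolution under Eq. (25) *without* the Pauli factors. It holds even if the initial occupations equal one.

Suppose instead that $\rho/\alpha\ge\nu_0>0$. With or without Pauli factors, Eq. (25) describes unit jumps at a total rate of at most $1+2N_0$. Its characteristic function therefore differs from one by at most $|x|[W/2+(1+2N_0)s]$. At $x=s^{-5/4}$ this is small for large $s$. At the same $x$, Eq. (23) gives

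$$
|\chi|\le\exp\big(\tfrac12-c\,\nu_0\sqrt s/\pi^2\big)\qquad(s\ge1).
$$

For every sufficiently large fixed $s$, the two characteristic functions thus differ by more than $1/2$, however small $\alpha$ is.

Hence *the Boltzmann equation can be asymptotically correct at all kinetic times only if $\rho/\alpha\to0$, and in that case the exact dynamics has no Pauli blocking.* The argument applies to any kinetic equation with bounded jump sizes and rates of order $\alpha$.

Pauli blocking does survive on the kinetic scale when degenerate electrons occupy lines of width comparable to the natural linewidth. Let

$$
n_0(k)=\sum_mf_m\Big(\frac{k-m}\alpha\Big),\qquad \nu=\frac\rho\alpha>0,\qquad K_m(Y)=\int\frac{d\kappa}{2\pi}f_m(\kappa)e^{i\kappa Y}. \tag{26}
$$

The sum runs over finitely many integers, and the $f_m$ are fixed functions of compact support with values in $[0,1]$. We write $k=m+\alpha\kappa$, with $m$ the nearest integer, and determine the joint distribution of the replica index $m$ and the detuning $\kappa$.

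Choose $x=\theta+2\pi j$, with $\theta$ fixed and integers $j$ such that $\alpha x\to X$. Then $e^{-ikx}=e^{-im\theta-i\kappa\alpha x}$. With $Y=\alpha y$ the kernel is

$$
K(y,y')=\alpha\sum_me^{im(y-y')}K_m(Y-Y').
$$

Up to an error that vanishes in $L^1(dY)$, the phase is

$$
\varphi=\mathrm{Im}\big[A(Y)e^{iy}\big],\qquad A(Y)=a(Y)-e^{-i\theta}a(Y-X), \tag{27}
$$

where $a(Y)=2(s-Y)$ on $[0,s]$ and $a=0$ elsewhere.

After division by $\alpha$, the $n$th term of Eq. (11) is an integral over $Y_1,\dots,Y_n$ in a bounded region. Its integrand is a smooth periodic function of the phases $y_a=Y_a/\alpha$. By the Riemann–Lebesgue lemma, each of these phases may be averaged independently as $\alpha\to0$. The term is bounded by $\nu(4s\nu)^n/n!$, so the limit can be taken inside the sum.

The phase averages are Bessel functions. The limiting series is the Fredholm expansion of the operator

$$
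\mathcal B_{mm'}(\kappa,\kappa')=\frac{\sqrt{f_m(\kappa)f_{m'}(\kappa')}}{2\pi}\int dY\,e^{-i(\kappa-\kappa')Y}\Big[J_{m-m'}(|A|)\,e^{i(m-m')\arg A}-\delta_{mm'}\Big], \tag{28}
$$

with $e_x$ replaced by $E_{\theta,X}(m,\kappa)=\sqrt{f_m(\kappa)/2\pi}\,e^{-im\theta-i\kappa X}$.

It remains to exclude that weight escapes to large $\kappa$. For $\theta=0$ the convergence holds along every sequence $\alpha x\to X$, so it is locally uniform. The limit is continuous and equals one at $X=0$. Since $|\alpha\kappa|\le1/2$,

$$
\Big|\frac1J\sum_{j=1}^Je^{-2\pi ij\alpha\kappa}\Big|\le\frac1{2J\alpha|\kappa|}.
$$

The probability of $|\kappa|>1/(J\alpha)$ is therefore at most $2\max_{j\le J}|1-\chi(2\pi j,t)|$. This becomes small if $\alpha\to0$ with $J\alpha$ tending to a small constant.

We may thus replace $\alpha x$ by $X$ in $e^{-i\kappa\alpha x}$. The distribution of $(m,\kappa)$ converges weakly, and the limit has the characteristic function

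$$
\boxed{\begin{aligned}
\langle e^{-im\theta-i\kappa X}\rangle={}&\exp\Big\{-(1+2N_0)s+(s-|X|)_+\big[(1+N_0)e^{i\theta}+N_0e^{-i\theta}\big]\Big\}\\
&\times\frac1\nu\Big[\det\big(1+\mathcal B+|E_{\theta,X}\rangle\langle E_{0,0}|\big)-\det(1+\mathcal B)\Big].
\end{aligned}} \tag{29}
$$

This formula replaces Eq. (25). It contains the weights and line shapes of all replicas, with the Pauli principle treated exactly.

At $X=0$ the series is analytic in $\theta$, so the moments of $m$ follow by differentiation. To first order $u=i\theta\,a(Y)\cos y$, and only the terms $n=0,1$ contribute. One finds

$$
\langle m\rangle_s-\langle m\rangle_0=-s+\frac2\nu\int_0^sdY\,(s-Y)\,\mathrm{Re}\sum_mK_m(Y)K_{m+1}^*(Y). \tag{30}
$$

Blocking of the mean energy loss builds up gradually and involves only the *initial* lines. For a single initial line it is absent at all times. Equation (25) instead gives the slope $-1+\nu^{-1}\sum_m\int n(m+\alpha\kappa)\,n(m-1+\alpha\kappa)\,d\kappa/2\pi$, and so predicts a slowing down as soon as a replica is populated.

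For a single line $f_0$, the bracket in Eq. (28) at $X=0$ reduces on $[0,s]$ to

$$
J_0\big(4(s-Y)\sin(\theta/2)\big)-1=-(s-Y)^2\theta^2+O(\theta^4).
$$

The variance is therefore

$$
\mathrm{Var}\,m=(1+2N_0)s+\frac2\nu\int_0^sdY\,(s-Y)^2\big[\nu^2-|K_0(Y)|^2\big]. \tag{31}
$$

The term $|K_0|^2$ is the exchange hole. For a filled line, $|K_0(Y)|=|\sin(\pi\nu Y)/\pi Y|$. The second term of Eq. (31) then starts as $\pi^2\nu^3s^5/45$ and tends to $\frac23\nu s^3=\Lambda$ for $\nu s\gg1$. The slow start reflects the destructive interference in the gain process that Ref. [5] identified in order $g^4$. Equation (31) follows this effect through the whole crossover to the $t^3$ law.

## V. SUMMARY

The fermionic solution of Ref. [5] has been extended to a finite density in the thermodynamic limit, for any initial momentum profile and phonon temperature, Eq. (13). For constant coupling, the ratio $\rho/\alpha$ distinguishes three weak-coupling regimes:

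- For $\rho\ll\alpha$ the electrons relax as independent polarons on the kinetic time scale, Eq. (14).
- For degenerate lines with $\rho\sim\alpha$ the kinetic limit is Eq. (29).
- At fixed density the relaxation is collective and follows the Bessel ladder at all times, Eqs. (20) and (21).

At every coupling the final state of the spreading is the Gaussian of Eq. (24). These laws give analytical tests for quantum kinetic equations beyond the short-time regime.

The upper and lower bounds in Eq. (21) differ by a logarithm, and Secs. III and IV are proved only for coupling (b). The $t^3$ law relies on undamped phonons and on a common electron velocity, which keeps density fluctuations from decaying. No claim is made for a curved band.

## APPENDIX A

Here Eq. (13) is extended to coupling (a). Let $C_L[\varphi]$ denote the right side of Eq. (7) for a real function $\varphi$, and let $\xi=\varphi-\varphi'$ have zero integral.

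Up to normalization, $\Psi(0,\mathbf y)$ is a Slater determinant with density $\rho-|K(y,0)|^2/\rho$. In this state the variance of $\sum_j\xi(y_j)$ is at most $\rho\|\xi\|_2^2$. Its mean has modulus at most $\sqrt\rho\,\|\xi\|_2$, because $|K|\le\rho$ and $\int|K(y,0)|^2dy=\rho$. The Cauchy–Schwarz inequality gives, uniformly in $L$,

$$
|C_L[\varphi]-C_L[\varphi']|\le\sqrt2\,\rho^{3/2}\|\varphi-\varphi'\|_2. \tag{A1}
$$

Extend the phase $\varphi_L$ of Eq. (8) by zero outside $[-L/2,L/2]$. It has zero integral. As a Riemann sum it converges pointwise to the phase $\varphi$ built from $w(y)=-2\,\mathrm{Im}\int dq\,\gamma_qe^{-iqy}$. By Parseval's identity the $L^2$ norms converge too, so $\varphi_L\to\varphi$ in $L^2$. Likewise $\ln F_1$ converges to the corresponding integral.

Bounded functions with compact support and zero integral are dense in $L^2$, and the argument of Sec. II applies to each of them. By Eq. (A1), $C_L[\varphi_L]$ converges to the $L^2$-continuous extension of Eq. (13).

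To make this extension explicit, write $\det(1+T)=e^{\mathrm{Tr}\,T}\det_2(1+T)$, where the regularized determinant is continuous in the Hilbert–Schmidt norm [13]. Then read $\mathrm{Tr}B$ as $\rho\int(e^{i\varphi}-1-i\varphi)\,dy$. This integral is $L^2$-continuous, and so is $B$, since $\|B-B'\|_2\le\sqrt\rho\,\|\varphi-\varphi'\|_2$. The resulting $C$ is continuous in $x$, as Lévy's theorem requires.

## APPENDIX B

This appendix proves the estimates behind Eq. (19) and both bounds in Eq. (21).

**The quadratic form.** Equation (9) gives $\hat w(q)=-i\alpha[T(q-1)-T(q+1)]$, with

$$
T(p)=\frac{1-ipt-e^{-ipt}}{p^2},\qquad|T(p)|\le\min\Big(\frac{t^2}2,\frac{2t}{|p|}\Big).
$$

We use this bound for $0\le q\le2$. For $q\ge2$ the explicit form gives $|\hat w|\lesssim\alpha(1+t)/q^2$. Together these imply

$$
\int dq\,|\hat w(q)|^2\,|q^2-1|\lesssim\alpha^2(1+t)^2\ln(2+t). \tag{B1}
$$

The function $S$ is even. It is Lipschitz continuous because $n_0$ has bounded variation. Moreover $|\cos qx-\cos x|\le|q^2-1|\min(x^2,|x|)$. Hence

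$$
\tfrac12Q(\varphi)=\int\frac{dq}{2\pi}S(q)|\hat w(q)|^2(1-\cos qx)=S(1)\|w\|_2^2(1-\cos x)+O(\eta).
$$

Since $\|w\|_2^2=\alpha^2(\frac23t^3-t+\frac12\sin2t)$, this equals $z+O(\eta)$. The same calculation with $S$ replaced by $1$ gives $\|\varphi\|_2^2\lesssim z+\eta$.

**The upper bound.** We use Esseen's inequality [14]. Let two probability distributions have characteristic functions $\chi$ and $\chi'$, and let the second have a density bounded by $D$. Then for every $x_c>0$ their distribution functions differ by at most an absolute constant times

$$
\int_0^{x_c}\frac{|\chi-\chi'|}x\,dx+\frac D{x_c}. \tag{B2}
$$

Set

$$
\epsilon=\alpha^{1/3},\quad \ell=\ln(1/\epsilon),\quad r=1+\epsilon^2t,\quad\sigma=r^{3/2},\quad x_c=1/(\epsilon\sigma).
$$

For $x>0$, Eq. (18) gives

$$
\delta\lesssim\epsilon r\min(1,x),\qquad\eta\lesssim\epsilon^2r^2(\ell+\ln r)\min(x^2,x),\qquad\sigma^2\sin^2(x/2)\lesssim1+z.
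$$

Let $x\le x_c$. Then $\delta\lesssim\min(\epsilon r,r^{-1/2})\le\epsilon^{1/3}$. If $x\le1$, we have $\eta\lesssim\epsilon^2\ell(1+z)$. If $1<x\le x_c$, then $r<\epsilon^{-2/3}$ and $\eta\lesssim\epsilon\ell\sqrt r\le\epsilon^{2/3}\ell$.

For small $\alpha$, independently of $t$, Eq. (19) therefore applies, and the correction in its exponent is at most $(1+z)/2$ in modulus. It follows that

$$
|\chi-\chi_0e^{-z}|\lesssim(\eta+\delta+\delta z)e^{-z/2}\lesssim(\delta+\eta)\,e^{-c\sigma^2\sin^2(x/2)}. \tag{B3}
$$

The last exponential has integral $O(1/\sigma)$ over a period, and first moment $O(1/\sigma^2)$ over $[0,1]$. The range $x\le1$ thus contributes to the integral in Eq. (B2) at most a constant times

$$
\frac{\epsilon r}\sigma+\frac{\epsilon^2r^2(\ell+\ln r)}{\sigma^2}\lesssim\epsilon .
$$

The range $1<x\le x_c$, if present, contributes at most a constant times

$$
\frac{\epsilon r(1+\ln x_c)}\sigma+\frac{\epsilon^2r^2\ell\,x_c}\sigma\lesssim\epsilon\ell .
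$$

Finally, $e^{-\Lambda}I_m(\Lambda)\le\int_{-\pi}^\pi e^{-z}dx/2\pi\lesssim1/\sigma$, and at most $W+1$ terms of Eq. (20) overlap. So $D\lesssim1/\sigma$ and $D/x_c\lesssim\epsilon$. This proves $d(t)\lesssim\epsilon\ell$ for all $t$.

**The lower bound.** Take $t=\epsilon^{-2}$ and $x\in[x_0/2,x_0]$. Below, $o(1)$ refers to $\epsilon\to0$ followed by $x_0\to0$. Equations (9), (16) and (18) give

$$
F_1=1+i\epsilon x+O(\epsilon x^2+\epsilon^2),\qquad \det(1+B)=e^{-z}\big[1+O(\epsilon x^3+\epsilon^2\ell)\big],
$$

$$
\langle e_0|(1+B)^{-1}|e_x\rangle=K(0,x)-i\int dy\,K(0,y)\varphi(y)K(y,x)+O(\epsilon^2).
$$

In this limit $\varphi(y)/(\epsilon x)$ stays bounded. It tends to $2\cos y$ for $y>0$ and to zero for $y<0$. Also $K(\cdot,x)\to K(\cdot,0)$ in $L^2$. The last integral is therefore $\epsilon x[\rho-S(1)+o(1)]$, and

$$
\chi-\chi_0e^{-z}=i\epsilon x\,[S(1)/\rho+o(1)]. \tag{B4}
$$

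Fix a small $x_0$. Choose a nonzero smooth function $\beta\ge0$ supported in $[x_0/2,x_0]$, and put $h(k)=\int\beta(x)e^{-ikx}dx$. By Eq. (B4), the averages of $h$ in the exact and ladder distributions differ by at least a positive constant times $\epsilon$. Integration by parts bounds the same difference by $\|h'\|_1\,d(t)$. This proves the lower bound.

## APPENDIX C

To derive Eq. (23) we bound $Q(u)$ from below.

**The structure factor.** For $q>0$ we have $n_0(k)[1-n_0(k+q)]\ge[n_0(k)-n_0(k+q)]_+$. Summed over the points $k+jq$, $j\in\mathbb Z$, the right side is at least $\max_jn_0(k+jq)$. At most $1+W/q$ of these points lie in the support, so this maximum is at least $(1+W/q)^{-1}\sum_jn_0(k+jq)$. Integration over $0\le k\le q$ gives

$$
S(q)\ge\frac{\rho\,|q|}{|q|+W}\ge\frac{\rho\,|e^{i\pi q}-1|^2}{2\pi(1+W)}. \tag{C1}
$$

With $\zeta(y)=\varphi(y+\pi)-\varphi(y)$, Parseval's identity yields

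$$
Q(u)\ge\frac{2\rho}{\pi(1+W)}\int dy\,\sin^2\frac{\zeta(y)}2. \tag{C2}
$$

**An elementary inequality.** There is a $c_0>0$ such that, for all complex $a$ and $b$,

$$
\int_0^1dy\,\sin^2\Big(\tfrac12\,\mathrm{Im}\big[(a+by)e^{iy}\big]\Big)\ge c_0\min(1,|a|^2+|b|^2). \tag{C3}
$$

For small $(a,b)$ this follows from the linear independence of $\sin y$, $\cos y$, $y\sin y$ and $y\cos y$. For $(a,b)\ne0$ the phase is a nonconstant analytic function, so the integral is positive. It is also continuous in $(a,b)$.

If $(a,b)\to\infty$, pass to a subsequence on which the direction of $(a,b)$ converges. The derivative of the limiting normalized phase has finitely many zeros in $[0,1]$. Integrating by parts outside small neighbourhoods of these zeros shows that the integral tends to $1/2$. Compactness now gives Eq. (C3).

**The phase.** Since $C(-x)=C^*(x)$, we may take $0\le x\le t$. Suppose that $\varphi=\mathrm{Im}[A(y)e^{iy}]$, with an affine function $A$, on an interval containing $y$ and $y+\pi$. Then

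$$
\zeta(y)=-2\,\mathrm{Im}\big[A(y+\pi/2)e^{iy}\big].
$$

If $x\ge t/2$, this applies for $0\le y\le t/2-\pi$ with $A(y)=2\alpha(t-y)$. There $|A(y+\pi/2)|\ge\alpha t$.

If $x<t/2$, it applies for $t/2\le y\le3t/4-\pi/2$ with

$$
A(y)=2\alpha\big[(t-y)-(t-y+x)e^{-ix}\big],\qquad |A(y)|^2=4\alpha^2\big[x^2+4(t-y)(t-y+x)\sin^2(x/2)\big].
$$

In both cases $|A(y+\pi/2)|^2\ge\frac12\alpha^2[x^2+t^2\sin^2(x/2)]$ throughout the stated range. For $t\ge20$ that range contains at least $t/10$ disjoint unit intervals. Applying Eq. (C3) on each of them and using Eqs. (C2) and (17) proves Eq. (23).
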